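# A positive branching rule and a Berele insertion for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nteka constructed a one-parameter randomisation of Berele's symplectic insertion and showed that the shape of the tableau is a Markov chain. We extend her theorem to the six-parameter Koornwinder polynomials, in a range that includes the Macdonald polynomials of types B and C. The main step is a new branching rule for Koornwinder polynomials in which every term is an explicit positive product.

## 1. Introduction

Let $\Lambda_n$ be the set of partitions with at most $n$ parts. Write $\lambda'$ for the conjugate of $\lambda$, and $\mu\preceq\lambda$ if $\lambda/\mu$ is a horizontal strip. Put $\mathbf t=(t_0,t_1,t_2,t_3)$.

The Koornwinder polynomials $K_\lambda(x_1,\dots,x_n;q,t;\mathbf t)$, $\lambda\in\Lambda_n$, are invariant under permutations and inversions of the variables and have leading monomial $x^\lambda$ [K]. They are orthogonal on the torus for the density
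$$\Delta=\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_r(t_rx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.$$
The branching polynomials $K_{\lambda/\mu}$ are defined by
$$K_\lambda(x_1,\dots,x_{n-1},x)=\sum_{\mu\in\Lambda_{n-1}}K_{\lambda/\mu}(x)\,K_\mu(x_1,\dots,x_{n-1}).$$

A *pattern* of rank $n$ is a chain
$$Z=(\emptyset=\lambda^0\preceq\nu^1\preceq\lambda^1\preceq\dots\preceq\nu^n\preceq\lambda^n),\qquad \nu^k,\lambda^k\in\Lambda_k.$$
Its $k$-th *level* is $(\nu^k,\lambda^k)$ and its shape is $\operatorname{sh}Z=\lambda^n$. These are the symplectic Gelfand–Tsetlin patterns, or equivalently King tableaux.

### Previous results

Berele [Be] gave an insertion algorithm on patterns. Nteka [N1, Theorems 6.2 and 7.1] randomised it with one parameter $q$, proved an intertwining relation, and deduced that the shape is Markov. Her weight for a level $\mu\preceq\nu\preceq\lambda$ is
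$$x^{2|\nu|-|\lambda|-|\mu|}\prod_i\binom{\lambda_i-\lambda_{i+1}}{\lambda_i-\nu_i}_q\binom{\nu_i-\nu_{i+1}}{\nu_i-\mu_i}_q.\tag{1}$$
Her thesis [N2] discusses the connection with degenerate Koornwinder polynomials. In type A, insertions with both Macdonald parameters are due to Aigner and Frieden [AF]; see [SV] for the current position. We know of no such extension of Berele insertion.

An extension that works level by level needs positive branching polynomials. The known formulas are as follows.

- Rains [R] found a product formula for branching at the special point $x=t_0$, with a shift of parameters. Gorin and Huang [GH] use it to build Markov chains.
- Van Diejen and Emsiz [DE] computed $K_{\lambda/\mu}(x)$ for all $x$, as a sum with terms of both signs.
- Hoshino and Shiraishi [HS] treated one-column shapes.
- The monomial expansions of Orr–Shimozono [OS] and Colmenarejo–Gagnon–Ram [CGR] use alcove walks or set-valued tableaux. They are not branching rules.

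### New results

Call the parameters *admissible* if
$$0<q,t<1,\qquad t_0,t_1,t_2\in(-1,1),\qquad t_3\in[-1,0].$$
Since $K_\lambda$ is symmetric in the $t_r$, this covers every $\mathbf t\in(-1,1)^4$ with at least one nonpositive entry. For $0<T<1$ it includes type C, where $\mathbf t=(\sqrt T,\sqrt{qT},-\sqrt{qT},-\sqrt T)$, and type B with partition weights, where $\mathbf t=(T,\sqrt q,-\sqrt q,-1)$.

**Theorem A.** Let $\omega(\mu,\nu,\lambda;x)$ be the explicit sum of products (6) below.

1. As rational functions of $x$ and all six parameters,
$$K_{\lambda/\mu}(x)=\sum_{\nu:\ \mu\preceq\nu\preceq\lambda}\omega(\mu,\nu,\lambda;x).$$
2. For admissible parameters and $x\ge1$, every product in (6) is positive. Hence $K_{\lambda/\mu}(x)>0$ for all $x>0$ whenever some such $\nu$ exists.
3. If moreover $t_2=t_3=0$ and $t_0,t_1\le0$, then $\omega$ is a Laurent polynomial in $x$ with nonnegative coefficients. If $\mathbf t=0$, it is a positive multiple of $x^{2|\nu|-|\lambda|-|\mu|}$, and it tends to (1) as $t\to0$.

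Fix $a\in\mathbb R_{>0}^n$. Put $\hat a_k=a_k$ if $\mathbf t=0$, and $\hat a_k=\max(a_k,a_k^{-1})$ otherwise. Theorem A gives
$$K_\lambda(a)=\sum_{\operatorname{sh}Z=\lambda}W(Z),\qquad W(Z)=\prod_k\omega(\lambda^{k-1},\nu^k,\lambda^k;\hat a_k)>0.\tag{2}$$

The letters $k$ and $\bar k$ have weights $a_k$ and $a_{\bar k}=a_k^{-1}$. If $\mathbf t=-\mathbf t$ as multisets, as in type C, put $\gamma=0$. Otherwise fix $\gamma\ge2n$ and add a letter $0$ of weight $a_0=\gamma$. Define matrices $L_k$ on $\Lambda_k$, for $0\le k\le n$, by
$$\Big(\gamma+\sum_{i\le k}(x_i+x_i^{-1})\Big)K_\lambda=\sum_{\tilde\lambda}L_k(\lambda,\tilde\lambda)K_{\tilde\lambda}.$$

**Theorem B.** Let the parameters be admissible, or let $t=0$, $\mathbf t=0$, $0<q<1$. The insertion algorithm of Section 6, with transition probabilities $I_\ell(Z,\tilde Z)$ for the letter $\ell$, has the following properties.

1. Each $\lambda^k$ changes by at most one box. The first $k$ levels ignore the letters $j,\bar j$ with $j>k$, and otherwise follow the algorithm of rank $k$.
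2. With $M_n=\sum_\ell a_\ell I_\ell$,
$$\sum_{\operatorname{sh}Z=\lambda}W(Z)M_n(Z,\tilde Z)=L_n(\lambda,\operatorname{sh}\tilde Z)\,W(\tilde Z).$$
3. Insert independent letters with probabilities $a_\ell/\Sigma$, where $\Sigma=\sum_\ell a_\ell$, into the empty pattern. The shape is a Markov chain with kernel
$$\frac1\Sigma\,L_n(\lambda,\tilde\lambda)\,\frac{K_{\tilde\lambda}(a)}{K_\lambda(a)}.$$
Given the history of shapes, ending at $\lambda$, the pattern has law $W(Z)/K_\lambda(a)$.
4. If $\mathbf t=0$, then for all $q,t$ the algorithm is independent of $a$ and preserves weight. That is, $2|\nu^k|-|\lambda^k|-|\lambda^{k-1}|$ is the number of inserted $k$'s minus the number of inserted $\bar k$'s. If also $t=0$, it is exactly Nteka's algorithm.

Nteka's theorems are thus the case in which five of the six parameters vanish. Section 7 extends the result from letters to columns.

**Scope.** We do not prove positivity when all four $t_r$ are positive. For $\mathbf t\ne0$ the insertion probabilities may depend on $a$. Positive monomial weights cannot exist throughout the admissible range, since $K_{(1)}(x)=x+x^{-1}-t_0$ when $t_1=t_2=t_3=0$. The probabilities are piecewise rational, and one step may change several parts of $\nu^k$.

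## 2. The weights

Put $\tau=t_0t_1t_2$ and $E=t_0t_1t_2t_3/t$. Define
$$g(z)=\frac{1-qz}{1-z},\qquad S(z)=g(z)\,\frac{1-tz/q}{1-tz}.$$
These satisfy
$$g(1/z)\,g(z/q)=q,\qquad S(z)=q^{-1}g(z)\,g\big(1/(tz)\big)=S\big(1/(tz)\big).\tag{3}$$
Also $g(0)=S(0)=S(\infty)=1$ and $g(\infty)=q$. Set
$$v_+(z;y)=\frac{(1-Ez)(1-t_0t_1z)(1-t_0t_2z)(1-t_1t_2z)}{(1-Ez^2)(1-tEz^2)}\cdot\frac{1-t_3yz}{y-\tau z},$$
$$v_-(z;y)=\frac{(1-z)\prod_{r=0}^2(1-t_rt_3z/t)}{(1-Ez^2)(1-Ez^2/t)}\cdot\frac{y-\tau z/t}{1-t_3yz/t},$$
$$v_0(z;y)=\frac{z}{(1-\tau z/y)(1-t_3yz/t)},\qquad \rho(y)=y\,(1-t_3y/t)\prod_{r=0}^2(1-t_r/y).$$
The following product does not depend on $y$:
$$u(z):=v_+(z;y)\,v_-(tz;y)=\frac{(1-tz)(1-Ez)\prod_{0\le r<s\le3}(1-t_rt_sz)}{(1-Ez^2)(1-tEz^2)^2(1-t^2Ez^2)}.$$

A *colouring* of a finite set of variables is a partition of it into three labelled sets $A,O,B$, possibly empty. With $l=|O|$ and $y_j=xq^{-j}$, its weight is
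$$F(A,O,B)=\Omega\,\prod_{j=0}^{l-1}\rho(y_j)\prod_{a\in A}v_+(a;y_l)\prod_{b\in B}v_-(b;y_l)\prod_{o\in O}v_0(o;y_{l-1}),\tag{4}$$
where
$$\Omega=\prod_{\{a,a'\}}S(Eaa')\prod_{\{b,b'\}}S(Ebb'/t)\prod_{a,b}S(a/b)\prod_{a,o}\frac{g(a/o)\,g(Eao)}{q}\prod_{b,o}\frac{g(o/b)}{g(Ebo/q)}.$$
Here $a,a'\in A$, $o\in O$, $b,b'\in B$, and braces denote unordered pairs of distinct elements.

Let $\mu\in\Lambda_{n-1}$ and $\lambda\in\Lambda_n$ admit some $\nu$ with $\mu\preceq\nu\preceq\lambda$. For $1\le j\le\lambda_1$ put
$$\theta_j=\lambda'_j-\mu'_j\in\{0,1,2\},\qquad \zeta_j=q^{j-1}t^{\,n-1-\mu'_j},$$
and define
$$\Gamma_{\lambda/\mu}=\prod_{\theta_j=2}u(\zeta_j/t)\ \prod_{i<j}\Bigg[\prod_{r=1}^{\theta_j-\theta_i}S(t^{-r}\zeta_j/\zeta_i)\prod_{r=1}^{\theta_i+\theta_j-2}S(t^{-r}E\zeta_i\zeta_j)\Bigg].\tag{5}$$
A product with upper limit below its lower limit equals $1$.

The *content* of the box in row $i$ and column $j$ is $q^{j-1}t^{n-i}$. A box of $\lambda/\mu$ is *free* if it is the only one in its column $j$; its content is then $\zeta_j$. We colour the free boxes and use their contents as the variables in (4).

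A colouring is *ordered* if the free boxes of each row read $B\cdots B\,O\cdots O\,A\cdots A$ from left to right, and row $n$ contains no $B$. Let $A(\nu)$ be the set of free boxes that lie in $\lambda/\nu$. Define
$$\omega(\mu,\nu,\lambda;x)=\Gamma_{\lambda/\mu}\sum_{\substack{(A,O,B)\text{ ordered}\\ A=A(\nu)}}F(A,O,B).\tag{6}$$
The sum is nonempty, since $B=\emptyset$ is allowed. Common factors are cancelled before the parameters are specialised.

**Example.** Take $n=2$, $\lambda=(2)$, $\mu=\emptyset$ and $\mathbf t=0$. The contents are $t$ and $qt$. The colourings $BB$, $BO$, $OO$ together give $x^2$, and $AA$ gives $x^{-2}$. Adding $OA$ and $BA$ yields
$$K_{(2)/\emptyset}(x)=x^2+x^{-2}+t(1+q)+\frac{(1+q)(1-t)^2}{1-qt}.$$

## 3. A transformation formula

Let $\langle x\rangle_l=\prod_{j=0}^{l-1}(x+x^{-1}-t_0q^j-t_0^{-1}q^{-j})$. Summing over all colourings of independent variables $z_1,\dots,z_d$, define
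$$\mathcal U_d=\sum\langle x\rangle_{|O|}\,\Omega\prod_{a\in A}v_+(a;t_0)\prod_{b\in B}v_-(b;t_0),\qquad \mathcal V_d=\sum F(A,O,B).$$

**Lemma 1.** $\mathcal U_d=\mathcal V_d$.

We use induction on residues, a standard method for identities involving van Diejen's operators; compare [Mas].

*Proof.* Both sides equal $1$ for $d=0$. Take $x$ and the parameters generic, and write $z^*=1/(Ez)$. Direct substitution gives
$$v_-(z;y)=v_+(z^*;y),\qquad v_0(z^*;y)=v_0(z;y).$$
With $P=A\cup\{b^*:b\in B\}$, the identities (3) give
$$\Omega=\prod_{\{p,p'\}\subset P}S(Epp')\prod_{p\in P,\ o\in O}q^{-1}g(Epo)\,g(Epo^*).$$
So both sums are invariant under permutations of the $z_i$ and under each substitution $z_i\mapsto z_i^*$.

Regard $\mathcal U_d-\mathcal V_d$ as a function of $w=z_d$, with the other variables generic. Its poles in $\mathbb C^\times$ are at most simple. Up to the symmetries, there are four kinds.

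**(i) $w=z_i$ or $w=w^*$.** Each of these hypersurfaces is the fixed locus of a reflection preserving both sums. An invariant function cannot have a simple pole along such a locus.

**(ii) $tEw^2=1$.** Only terms with $w\in A$ contribute. At this point
$$\frac{1-t_3yw}{y-\tau w}=-t_3w,$$
so the residue of $v_+(w;y)$ is independent of $y$. By (3), the factors of $\Omega$ linking $w$ to another variable $z$ multiply to $S(Ewz)$, whatever the colour of $z$. Hence the residues of $\mathcal U_d$ and $\mathcal V_d$ are one common factor times $\mathcal U_{d-1}$ and $\mathcal V_{d-1}$. They agree by induction.

**(iii) $z_i=tw$.** Only terms with $w\in A$ and $z_i\in B$ contribute, through $S(w/z_i)$. The product $v_+(w;y)v_-(tw;y)=u(w)$ is independent of $y$. By (3), the factors linking $w$ and $tw$ to a third variable $z$ multiply to $S(w/z)S(Ewz)$, whatever the colour of $z$. The two residues are therefore a common factor times $\mathcal U_{d-2}$ and $\mathcal V_{d-2}$, and they agree.

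**(iv) $w=y_l/\tau$, with $0\le l<d$.** These poles occur only in terms of $\mathcal V_d$, and we show that they cancel in pairs. Fix a colouring of the other variables with $|O|=l$, and put $y=y_l$. Compare the term in which $w$ joins $A$ with the term in which $w$ joins $O$.

At $w=y/\tau$ we have $Ew=t_3y/t$, and
$$(1-\tau w/y)\,v_+(w;y)=\frac{(1-t_3y/t)\prod_{r=0}^2(1-y/t_r)}{y\,(1-Ew^2)}=-(1-\tau w/y)\,\rho(y)\,v_0(w;y).$$
For each other $p\in P$ and $o\in O$, the factors that differ between the two terms satisfy
$$v_+(p;y)\,S(Ewp)=v_+(p;y/q)\,q^{-1}g(Ewp)\,g(p/w),$$
$$v_0(o;qy)\,q^{-1}g(Ewo)\,g(w/o)=v_0(o;y).$$
The first identity holds because the $y$-dependent factor of $v_+(p;y)$ is $(1-tEwp)/\big(y(1-p/w)\big)$. The second holds because $v_0(o;y)=o/\big((1-o/w)(1-Ewo)\big)$. So the two residues are opposite.

Thus $\mathcal U_d-\mathcal V_d$ has no pole in $\mathbb C^\times$. Now fix a colouring of the other variables with $|O|=l$, and let $w\to0$. Adding $w$ multiplies its weight by the following limits.

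| | $w\in A$ | $w\in B$ | $w\in O$ |
|---|---|---|---|
| in $\mathcal U$ | $t_0^{-1}q^{-l}$ | $t_0q^l$ | $x+x^{-1}-t_0q^l-t_0^{-1}q^{-l}$ |
| in $\mathcal V$ | $y_l^{-1}q^{-l}=x^{-1}$ | $y_lq^l=x$ | $0$ |

Both rows sum to $x+x^{-1}$. By induction the difference vanishes at $w=0$, and by symmetry at $w=\infty$. It is therefore zero. ∎

## 4. Proof of Theorem A(1)

We first transcribe the formula of van Diejen and Emsiz [DE, §2.2, Theorem 1 and Corollary 2]. It expresses $K_{\lambda/\mu}$ through Pieri coefficients in $m=\lambda_1$ variables, with $q$ and $t$ interchanged.

Their $n+1$ is our $n$, their index $m+1-j$ is our column $j$, and their $\hat t_0^{\,2}$ is our $E$. Column $j$ has spectral variable $\hat t_0\zeta_j$ and shift $\epsilon_j=1-\theta_j$. To each $i<j$ attach the two pairs
$$(z,\delta)=(\zeta_j/\zeta_i,\ \epsilon_j-\epsilon_i),\qquad (z,\delta)=(E\zeta_i\zeta_j,\ \epsilon_i+\epsilon_j).$$
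Write $\tilde g=q^{-1/2}g$, and let $d$ be the number of free boxes.

Their theorem says that $K_{\lambda/\mu}=0$ unless some $\nu$ satisfies $\mu\preceq\nu\preceq\lambda$. In that case
$$K_{\lambda/\mu}(x)=R\,V\sum_{l=0}^d(-1)^{l+|\lambda|-|\mu|}\,U_{d-l}\,\langle x\rangle_l,$$
where
$$U_{d-l}=(-1)^{d-l}\sum_{|O|=l}\Omega\prod_{a\in A}v_+(a;t_0)\prod_{b\in B}v_-(b;t_0),$$
$$V=\prod_{\epsilon_j=1}v_+(\zeta_j;t_0)\prod_{\epsilon_j=-1}v_-(\zeta_j;t_0)\prod_{(z,\delta)}\prod_{r=0}^{|\delta|-1}\tilde g(t^rz^{\operatorname{sgn}\delta}),$$
$$R=\frac{\prod_{\epsilon_j=-1}v_+(\zeta_j/t;t_0)\ \prod_{(z,\delta):\,\delta<0}\prod_{r=1}^{|\delta|}\tilde g(t^{-r}z)}{\prod_{\epsilon_j=1}v_+(\zeta_j;t_0)\ \prod_{(z,\delta):\,\delta>0}\prod_{r=0}^{\delta-1}\tilde g(t^rz)}.$$
The sum in $U_{d-l}$ runs over colourings of the free boxes. The factor $R$ is their ratio of two principal specialisations, with the Pochhammer symbols cancelled. Its power $\prod_jq^{(j-1)\epsilon_j}=\prod_{(z,\delta)}q^{\delta/2}$ has been absorbed into the factors $\tilde g$.

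In $RV$ the factors with $\epsilon_j=1$ or $\delta>0$ cancel. The others combine into $u(\zeta_j/t)$ and, by (3), into $\tilde g(t^{r-1}/z)\,\tilde g(t^{-r}z)=S(t^{-r}z)$. Hence $RV=\Gamma_{\lambda/\mu}$. Since $|\lambda|-|\mu|\equiv d\pmod 2$, Lemma 1 gives
$$K_{\lambda/\mu}(x)=\Gamma_{\lambda/\mu}\,\mathcal U_d=\Gamma_{\lambda/\mu}\,\mathcal V_d,$$
evaluated at the contents of the free boxes. For generic parameters no denominator vanishes, because these boxes lie in distinct columns.

The free boxes of row $i$ occupy the columns
$$\max(\mu_i,\lambda_{i+1})<j\le\min(\lambda_i,\mu_{i-1}),\qquad \mu_0=\infty.\tag{7}$$
If their colours are out of order, two neighbours $\zeta,q\zeta$ are coloured $AB$, $AO$ or $OB$. Then $\Omega$ contains $S(1/q)=0$ or $g(1/q)=0$. If row $n$ is in order but contains a $B$, its first box has colour $B$ and content $1$, and $v_-(1;y)=0$. So only ordered colourings survive.

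Finally, $\mu\preceq\nu\preceq\lambda$ holds exactly when each $\nu_i$ lies weakly between the two bounds in (7). Thus every ordered colouring has $A=A(\nu)$ for exactly one $\nu$. ∎

## 5. Positivity and specialisation

### Proof of Theorem A(2)

Admissibility gives $|t_rt_s|<1$ for $r\ne s$, $|\tau|<1$ and $|tE|<1$. Every content lies in $(0,1]$, and is at most $t$ outside row $n$. Contents from two different columns have product at most $q$. We use three facts.

**(P1)** Let $z=q^kt^f$, where either $k\ge1$ and $f\ge0$, or $k,f\le-1$. Then $g(z)>0$ and $S(z)>0$. The first case is immediate, and the second follows from (3).

**(P2)** Let $\xi,\xi'$ be contents from different columns, and let $h\ge0$ be an integer. Then $S(t^hE\xi\xi')$ is a positive multiple of $g(t^hE\xi\xi')$. The latter is positive, except possibly when $h=0$ and both boxes lie in row $n$. Likewise $1-E\xi$ and $1-E\xi^2$ are positive outside row $n$.

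**(P3)** For the box in row $n$ with content $\xi=q^{j-1}$, telescoping gives
$$\frac{1-E\xi}{1-E\xi^2}\prod_{i=1}^{j-1}g(Eq^{i-1}\xi)=1.$$

*The factor $\Gamma_{\lambda/\mu}$.* In (5) we have $t^{-r}\zeta_j/\zeta_i=q^{j-i}t^f$ with $f\ge\lambda'_i-\lambda'_j\ge0$, so (P1) applies.

Let $\xi_j$ be the content of the lowest box in a nonempty column $j$ of $\lambda/\mu$. The remaining factors are $u(\xi_j)$ for $\theta_j=2$, and $S(t^hE\xi_i\xi_j)$ for $0\le h\le\theta_i+\theta_j-3$. By (P2), doubtful signs arise only from row $n$.

The sequence $\theta_j$ is weakly increasing for $j\le\lambda_n$. So the doubtful factors are exactly $(1-E\xi_j)/(1-E\xi_j^2)$ and all $g(E\xi_i\xi_j)$ with $i<j$, for each $j\le\lambda_n$ with $\theta_j=2$. They cancel by (P3). Hence $\Gamma_{\lambda/\mu}>0$.

*The factor $F$ of an ordered colouring.* We have $y_j\ge1$, $t_3\le0$, and $b\le t$ for every $b\in B$. Therefore $\rho$, $v_0$ and $v_-$ are positive. So is $v_+(a;y_l)$, apart from its factor $(1-Ea)/(1-Ea^2)$.

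Each ratio $a/b$, $a/o$ or $o/b$ satisfies (P1). Indeed, if the box in the numerator is to the right of the other box, it is weakly higher. If it is to the left, it is strictly lower, because the colouring is ordered.

Next, $|Ebb'/t|<q$ and $|Ebo/q|<1$. So $S(Ebb'/t)$ and $g(Ebo/q)$ are positive.

By (P2), the only remaining doubtful factors belong to boxes $a\in A$ in row $n$. They are $(1-Ea)/(1-Ea^2)$ and one factor $g(Ea\xi)$ for each box $\xi$ to the left of $a$ in that row. Every such box occurs, since it has colour $O$ or $A$. These factors cancel by (P3), so $F>0$.

After these cancellations no denominator vanishes. The identity of part (1) therefore extends by continuity to admissible parameters and $x\ge1$. For $0<x<1$, use $K_{\lambda/\mu}(x)=K_{\lambda/\mu}(1/x)$. ∎

### Proof of Theorem A(3)

If $t_2=t_3=0$, then $E=\tau=0$ and $\rho(y)=(y-t_0)(1-t_1/y)$. Every other factor is a positive constant times a power of $x$. This proves the first claim.

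For $\mathbf t=0$, formula (4) becomes
$$F=x^{|B|+l-|A|}\,q^{-\binom l2-l|B|}\prod_b(1-b)\prod_o o\ \prod_{a,b}S(a/b)\prod_{a,o}g(a/o)\prod_{b,o}g(o/b).$$
The exponent of $x$ is $|\nu/\mu|-|\lambda/\nu|=2|\nu|-|\lambda|-|\mu|$.

Let $t\to0$. The factors in (P1) have finite limits, so $F\to0$ unless $O$ lies in row $n$. This leaves one colouring for each $\nu$. For it we have $\prod_o o=q^{\binom l2}$, $g(o/b)\to q$ and $g(a/o)/S(a/o)\to1$. The coefficient in $\omega$ thus has the same limit as the left side of
$$\Gamma_{\lambda/\mu}\prod_{a\in A,\ c\in B\cup O}S(a/c)=\psi_{\lambda/\nu}\,\psi_{\nu/\mu}\prod_{\theta_j=2}(1-\zeta_j).\tag{8}$$
Here $\psi_{\lambda/\nu}=\prod S(q^{j-i}t^{\lambda'_i-\lambda'_j})$, over $i<j$ such that column $j$ meets $\lambda/\nu$ and column $i$ does not. This is Macdonald's branching coefficient [Mac, VI.6].

To check (8), fix $i<j$ and put $z=\zeta_j/\zeta_i$. The pair contributes $\prod_{r=1}^{\theta_j-\theta_i}S(t^{-r}z)$ to the right side, unless both columns hold free boxes, one in each strip. In that case it contributes $S(z)$ if the $A$-box is in column $j$, and $S(z/t)=S(1/z)$ otherwise. This matches the left side. Also $u(\zeta_j/t)=1-\zeta_j$.

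As $t\to0$, we have $\zeta_j\to0$ whenever $\theta_j=2$. In $\psi_{\lambda/\nu}$ only pairs with $\lambda'_i=\lambda'_j$ survive. Those of common height $r$ telescope to
$$\prod g(q^{j-i})=\binom{\lambda_r-\lambda_{r+1}}{\lambda_r-\nu_r}_q.$$
The same holds for $\psi_{\nu/\mu}$, and we obtain (1). ∎

### The matrices $L_k$

**Lemma 2.** For admissible parameters, $L_k$ is nonnegative. An off-diagonal entry is positive exactly when the two partitions differ by one box. At $\mathbf t=0$, $t=0$, it is Nteka's matrix $L_k$.

*Proof.* By orthogonality, $L_k(\lambda,\lambda)-\gamma$ is the mean of $\sum_i(x_i+x_i^{-1})$ under the probability density proportional to $K_\lambda^2\Delta$. This mean is at least $-2k$. If $\mathbf t=-\mathbf t$, it is zero by the symmetry $x\mapsto-x$.

By the Pieri formula [DE, §2.2] with $r=1$, the off-diagonal entries vanish unless the partitions differ by one box. For such $\alpha,\beta\in\Lambda_k$, take $N$ large and define $\mu\in\Lambda_{N-1}$ and $\lambda\in\Lambda_N$ by
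$$\mu'_j=N-1-\alpha_{k+1-j},\qquad \lambda'_j=N-\beta_{k+1-j}\qquad(1\le j\le k).\tag{9}$$
That formula gives $L_k(\alpha,\beta)=(RV)^\vee=\Gamma_{\lambda/\mu}^\vee$, where $\vee$ interchanges $q$ and $t$. This is positive by the proof of Theorem A(2).

Explicitly, with $\eta_i=q^{\alpha_i}t^{k-i}$,
$$L_k(\alpha,\alpha+e_i)=\prod_{j<i}S^\vee\Big(\frac{\eta_j}{q\eta_i}\Big),$$
$$L_k(\alpha,\alpha-e_i)=u^\vee(\eta_i/q)\prod_{j>i}S^\vee\Big(\frac{\eta_i}{q\eta_j}\Big)\prod_{j\ne i}S^\vee(E^\vee\eta_i\eta_j/q).$$
For $\mathbf t=0$ and $t\to0$ these tend to $1-q^{\alpha_{i-1}-\alpha_i}$ and $1-q^{\alpha_i-\alpha_{i+1}}$, with $\alpha_0=\infty$ and $\alpha_{k+1}=0$. These are Nteka's entries. ∎

## 6. The insertion algorithm

At each level we propose Nteka's move and correct it by a maximal coupling. Building dynamics from an intertwining goes back to Diaconis and Fill [DF]; see also [BP, BuP]. Theorem A supplies the positivity that this construction needs.

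To insert $j$ or $\bar j$, leave levels $1,\dots,j-1$ unchanged. Update level $j$ with signal $s=+1$ or $s=-1$ respectively. Then update levels $j+1,\dots,n$ in turn with signal $s=0$. To insert the letter $0$, update all levels with signal $0$.

When level $k$ is updated, write $(\nu,\lambda)$ for its old value. Write $\mu$ and $\tilde\mu$ for the old and new values of $\lambda^{k-1}$. We must choose the new value $(\tilde\nu,\tilde\lambda)$.

### Masses

Fix $\lambda$ and $\tilde\mu$, and evaluate $\omega$ at $\hat a_k$. An *input* is a triple $\alpha=(s,\mu,\nu)$, with $\mu=\tilde\mu$ if $s\ne0$. An *output* is a pair $\beta=(\tilde\nu,\tilde\lambda)$. Their masses are
$$\mathsf m(\alpha)=\omega(\mu,\nu,\lambda)\times\begin{cases}a_k^{\,s},&s=\pm1,\\ L_{k-1}(\mu,\tilde\mu),&s=0,\end{cases}\qquad \mathsf m(\beta)=L_k(\lambda,\tilde\lambda)\,\omega(\tilde\mu,\tilde\nu,\tilde\lambda).$$
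They are nonnegative by Theorem A and Lemma 2.

The finitely many inputs and outputs of positive mass with a given $(\lambda,\tilde\mu)$ form a *block*. When $\mathbf t=0$, each mass is a monomial in $a_k$, and we split the blocks further according to its exponent.

**Lemma 3.** In each block, the inputs and the outputs have the same total mass.

*Proof.* Take the coefficient of $K_{\tilde\mu}(x_1,\dots,x_{k-1})$ in the identity defining $L_k$, with $x_k=x$. This gives
$$(x+x^{-1})K_{\lambda/\tilde\mu}(x)+\sum_\mu K_{\lambda/\mu}(x)L_{k-1}(\mu,\tilde\mu)=\sum_{\tilde\lambda}L_k(\lambda,\tilde\lambda)K_{\tilde\lambda/\tilde\mu}(x).$$
Apply Theorem A(1) at $x=\hat a_k$. When $\mathbf t=0$, first compare coefficients of each power of $x$. ∎

### The proposal

This is the local rule of [N1, §5]. For $x\preceq y$, with $x_0=\infty$, put
$$\mathsf r_i(y;x)=q^{y_i-x_i}\frac{1-q^{x_{i-1}-y_i}}{1-q^{x_{i-1}-x_i}},\qquad \mathsf l_i(y;x)=q^{x_i-y_{i+1}}\frac{1-q^{y_{i+1}-x_{i+1}}}{1-q^{x_i-x_{i+1}}}.$$
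To *push row $j$* means to propose $(\nu+e_j,\lambda+e_j)$ with probability $\mathsf r_j(\lambda;\nu)$. Otherwise one proposes $(\nu+e_j,\lambda+e_{j+1})$ if $j<k$, and $(\nu,\lambda-e_k)$ if $j=k$.

- If $s=-1$, propose $(\nu,\lambda+e_1)$.
- If $s=+1$, push row $1$.
- If $\tilde\mu=\mu+e_i$, push row $i$ with probability $\mathsf r_i(\nu;\mu)$, and row $i+1$ otherwise.
- If $\tilde\mu=\mu-e_i$, take $j=i+1$ with probability $\mathsf l_i(\nu;\mu)$, and $j=i$ otherwise. Propose $(\nu-e_j,\lambda-e_{j+1})$ with probability $\mathsf l_j(\lambda;\nu)$, and $(\nu-e_j,\lambda-e_j)$ otherwise.

If $s=0$ and $\tilde\mu=\mu$, which never happens in [N1], no proposal is made.

Let $p^0(\alpha,\beta)$ be the probability of proposing $\beta$. In every case above,
$$2|\tilde\nu|-|\tilde\lambda|-|\tilde\mu|=s+2|\nu|-|\lambda|-|\mu|.\tag{10}$$
So proposals stay within their block.

### The correction

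Put $\pi(\beta)=\sum_\alpha\mathsf m(\alpha)\,p^0(\alpha,\beta)$.

> Accept a proposed $\beta$ with probability $\min\{1,\mathsf m(\beta)/\pi(\beta)\}$. If it is rejected, or if there was no proposal, choose an output $\beta'$ of the block with probability proportional to $(\mathsf m(\beta')-\pi(\beta'))_+$.

Let $p(\alpha,\beta)$ be the resulting transition probability.

**Lemma 4.** The rule is well defined, and $\sum_\alpha\mathsf m(\alpha)\,p(\alpha,\beta)=\mathsf m(\beta)$.

*Proof.* Accepted proposals bring mass $\min\{\pi(\beta),\mathsf m(\beta)\}$ to $\beta$. By Lemma 3, the input mass left over is
$$\sum_\beta\big(\mathsf m(\beta)-\min\{\pi(\beta),\mathsf m(\beta)\}\big)=\sum_\beta(\mathsf m(\beta)-\pi(\beta))_+.$$
If this is zero, the second choice is never needed. Otherwise the second choice brings exactly $(\mathsf m(\beta)-\pi(\beta))_+$ to $\beta$. The two contributions sum to $\mathsf m(\beta)$. ∎

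Every chosen output has $L_k(\lambda,\tilde\lambda)>0$. The input at the next level therefore has positive mass, and the whole algorithm is well defined.

### Proof of Theorem B

Part (1) follows from the construction and Lemma 2.

For (2), use induction on the rank $k$, starting from $M_0=L_0=\gamma$. Let $Z'$ and $\tilde Z'$ be the first $k-1$ levels of $Z$ and $\tilde Z$, and let $\beta$ be the last level of $\tilde Z$. By construction,
$$M_k(Z,\tilde Z)=M_{k-1}(Z',\tilde Z')\,p\big((0,\mu,\nu),\beta\big)+\mathbf 1_{Z'=\tilde Z'}\sum_{s=\pm1}a_k^{\,s}\,p\big((s,\mu,\nu),\beta\big).$$
Multiply by $W(Z)=W(Z')\,\omega(\mu,\nu,\lambda)$. Sum first over $Z'$ of shape $\mu$, using the induction hypothesis, and then over $\mu$ and $\nu$. By Lemma 4 the result is
$$W(\tilde Z')\sum_\alpha\mathsf m(\alpha)\,p(\alpha,\beta)=W(\tilde Z')\,\mathsf m(\beta)=L_k(\lambda,\tilde\lambda)\,W(\tilde Z).$$

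For (3), the pattern is a Markov chain with kernel $M_n/\Sigma$. The empty pattern is the only one of shape $\emptyset$, and it has weight $1$. Iterating (2), the probability of seeing the shapes $\emptyset=f^0,f^1,\dots,f^N$ and a final pattern $Z$ of shape $f^N$ is
$$\Sigma^{-N}\,W(Z)\prod_{i=1}^NL_n(f^{i-1},f^i).$$
By (2) of Section 1, summing over $Z$ replaces $W(Z)$ by $K_{f^N}(a)$. Both claims follow on taking ratios.

For (4), let $\mathbf t=0$. All masses in a block carry the same power of $a_k$, so $p$ is independent of $a$. Every move within a block satisfies (10), which gives weight preservation.

If also $t=0$, then $\omega$ and $L_k$ are Nteka's, by Theorem A(3) and Lemma 2. Her local intertwining [N1, Proposition 8.1, and the base case in §8 for $k=1$] states that $\pi=\mathsf m$. Every proposal is then accepted, so the algorithm is hers. ∎

## 7. Inserting columns

**Corollary 5.** Suppose $(q,t,-\mathbf t)$ is admissible after reordering the $t_r$, and let $c>0$. Then all coefficients in
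$$\prod_{i=1}^k(c+c^{-1}+x_i+x_i^{-1})\,K_\alpha=\sum_\beta L_k^c(\alpha,\beta)\,K_\beta$$
are nonnegative.

*Proof.* Combine Mimachi's identity [Mi, Theorem 2.1] with $K_\lambda(-z;\mathbf t)=(-1)^{|\lambda|}K_\lambda(z;-\mathbf t)$ to get
$$\prod_{i\le k,\ j\le N}(x_i+x_i^{-1}+z_j+z_j^{-1})=\sum_{\beta\subseteq(N^k)}K_\beta(x;q,t;\mathbf t)\,K_\lambda(z;t,q;-\mathbf t),$$
with $\lambda$ related to $\beta$ as in (9). Put $z_N=c$ and compare with the same identity for $N-1$. For $N$ large this gives $L_k^c(\alpha,\beta)=K_{\lambda/\mu}(c;t,q;-\mathbf t)$, which is nonnegative by Theorem A. ∎

Suppose now that both $\mathbf t$ and $-\mathbf t$ are admissible after reordering, as in type C. A *column* is a vector $(s_1,\dots,s_n)\in\{-1,0,1\}^n$. Its weight is $\prod_k\chi_k(s_k)$, where $\chi_k(\pm1)=a_k^{\pm1}$ and $\chi_k(0)=c+c^{-1}$.

Insert a column by updating each level $k$ in turn with signal $s_k$, making no proposals. Use the masses
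$$\chi_k(s)\,\omega(\mu,\nu,\lambda)\,L^c_{k-1}(\mu,\tilde\mu)\qquad\text{and}\qquad L_k^c(\lambda,\tilde\lambda)\,\omega(\tilde\mu,\tilde\nu,\tilde\lambda)$$
for inputs and outputs, with no restriction linking $s$ and $\mu$.

Lemma 3 holds by taking the coefficient of $K_{\tilde\mu}$ in the identity defining $L_k^c$. The proofs of Lemma 4 and of Theorem B(2),(3) then apply in the same way. Under insertion of independent random columns, the shape is therefore a Markov chain with kernel
$$\frac{L_n^c(\lambda,\tilde\lambda)}{\prod_k(c+c^{-1}+a_k+a_k^{-1})}\,\frac{K_{\tilde\lambda}(a)}{K_\lambda(a)}.$$
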